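\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The Trapping of a Charged Particle]{The Trapping of a Charged Particle
on a Riemannian Surface: a Proof without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Castilho's theorem that a particle of large charge on
a Riemannian surface is trapped for all times near a non-degenerate level curve
of a positive magnetic field. Earlier proofs first bring the twisted symplectic
form to a normal form. Here Moser's twist theorem is applied to the return map
of the original flow, and the properties of this map are read off from the
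action of a single gyration. The field is assumed to be of class $C^6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth oriented Riemannian surface with area form $\Omega$, and let
$B$ be a positive function on $M$. A particle of charge $e$ in the magnetic
field $\beta=B\Omega$ follows the Hamiltonian flow of $H=\frac12|p|^2$ for the
symplectic form $w=d\lambda+e\beta$ on $T^*M$. Here $\lambda$ is the Liouville
form, and forms on $M$ are identified with their pull-backs. When $e$ is large
the particle gyrates on a small circle which drifts along a level curve of $B$.
Averaging shows that it stays near this curve for a long time (see Arnold
\cite{Ar2}). Castilho \cite[Theorem 1.1]{Ca} found a condition under which it
stays there forever. Our purpose is to give a simpler proof of his theorem.

\begin{Theorem}
\label{main}
Let $B$ be a positive $C^6$ function on $M$, and let $L_c\subset\{B=c\}$ be an
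embedded circle on which $dB\neq0$. Near $L_c$ write $\beta=dA$ and
$F=\nabla B/|\nabla B|^2$. Suppose that
\begin{equation}
\label{cond}
\int_{L_c} i_F\,d\Big\{i_F\,dA+\frac2c\,A\Big\}\neq0 .
\end{equation}
Then for every neighborhood $N$ of $L_c$ there are a neighborhood $N'$ of $L_c$
and a number $e_*>0$ with the following property. If $e>e_*$, every trajectory
of charge $e$ and energy $\frac12$ that starts in $N'$, in any direction,
remains in $N$ for all $t\in\R$.
\end{Theorem}

As in \cite[Corollary 1.3]{Ca}, there is a consequence for critical levels.

\begin{Corollary}
\label{circle}
The same conclusion holds with $L_c$ replaced by an embedded circle of local
minima, or of local maxima, of $B$, provided that $B$ has no other critical
points nearby.
\end{Corollary}

\begin{Remark}
Theorem \ref{main} differs in two respects from the wording of \cite{Ca}.
First, the initial conditions are left implicit there. We specify them as in
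\cite{AB1}, with $N'$ independent of $e$.

Second, the hypothesis printed in \cite{Ca} is $B\in C^2$. This gives a meaning
to (\ref{cond}), but it does not suffice for the proof given there. That proof
differentiates $B$ repeatedly and ends with the twist theorem of \cite{Mo},
which requires control of many derivatives of the remainder. For $B\in C^2$ the
return map is a priori only $C^2$, and invariant curves can be destroyed by
perturbations that are small in $C^{r}$ for any given $r<3$ \cite{He}. So the
theorem established in \cite{Ca} concerns sufficiently smooth fields, and we
prove it in full, with six derivatives. We do not prove the statement for
fields that are merely $C^2$, and we know of no proof in that class.
\end{Remark}

The earlier proofs known to us rest on a normal form for $w$ on the energy
level. Castilho obtains it by three successive changes of variables. The
simplest version we know is due to Asselle and Benedetti \cite{AB1,AB2}. They
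construct a single isotopy by Moser's homotopy method, expand the resulting
time-dependent Hamiltonian, and apply the twist theorem to its period map. A
related normal form in the plane is given in \cite{RV}.

We construct no normal form. Let $\epsilon=1/e$, and let $P_\epsilon$ send the
position of the particle to its position after its velocity has made one full
turn. To first order the path is a circle of radius $\epsilon/B$, so
$P_\epsilon$ differs from the identity by $O(\epsilon^2)$. The action of this
circle, $\epsilon$ times its length minus the flux through it, is
$$
\epsilon\cdot\frac{2\pi\epsilon}{B}-B\cdot\frac{\pi\epsilon^2}{B^2}
=\frac{\pi\epsilon^2}{B}.
$$
The action generates $P_\epsilon$, and this one fact gives both the drift and
the intersection property. Curvature and the structure equations never enter.
The only deep result we use is the twist theorem, on which the earlier proofs
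also rely.

The ingredients have precedents. Return maps along the fibers and their action
functions underlie the work of Arnold \cite{Ar1} and Ginzburg \cite{Gi} on
periodic orbits. Perkins and Bellan \cite{PB} derive drifts by differentiating
the action of one fast oscillation. Aharonov and Elias \cite{AE} reduce a map
close to a Hamiltonian flow to a twist map, and the description of
non-degeneracy by a period function appears in \cite{AB2}. Ortega and Mar\`o
(see \cite{Ma}) control remainders by differentiable dependence on a parameter.
Our contribution is to combine these ideas so that the normal form is no longer
needed.

Section \ref{large} defines the return map and Section \ref{action} computes
its action. Section \ref{twist} recalls the twist theorem and interprets
(\ref{cond}). Theorem \ref{main} and its corollary are proved in Section
\ref{proofs}.

\section{The Return Map for Large Charge}
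\label{large}

Identify $T^*M$ with $TM$ by the metric, and let $\perp$ denote rotation by
$+\pi/2$. With the convention $i_{X_H}w=-dH$, the trajectories of energy
$\frac12$ are the unit speed solutions of the Lorentz equation
$\nabla_{\dot q}\dot q=-eB\,\dot q^{\perp}$.

Let $U\subset N$ be an open annulus around $L_c$ on which $dB\ne0$. We identify
$U$, by a smooth oriented chart, with a round annulus in $\R^2$, so that points
and vectors can be added. Since (\ref{cond}) involves only $dA$, we may take for
$A$ a $C^6$ primitive of $\beta$ on $U$, obtained by integrating along radii.

As $dB(F)=1$, the flow of $F$ for a short time $b-c$ carries $L_c$ to a circle
$L_b$ on which $B=b$. Fix a small $\delta>0$ and define the compact annuli
$$
U_k=\bigcup_{|b-c|\le k\delta}L_b\subset U,\qquad k=1,2,3,4 .
$$
We work in a relatively compact neighborhood of $U_4$ in $U$, and
$\epsilon=1/e$ is always taken small after $\delta$ has been chosen.

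Choose a smooth unit vector field $W$ on $U$, and let
$\kappa=\langle\nabla W,W^\perp\rangle$ be its connection $1$-form. Write the
velocity as
$$
\dot q=u(q,\theta)=\cos\theta\;W(q)-\sin\theta\;W^\perp(q).
$$
Then $\nabla_{\dot q}\dot q=(\kappa(u)-\dot\theta)\,u^\perp$, so the Lorentz
equation reads $\dot\theta=eB+\kappa(u)$. This is positive for large $e$, and we
may use $\theta$ as time:
\begin{equation}
\label{ode}
\frac{dq}{d\theta}=\epsilon\,V(q,\theta,\epsilon),\qquad
V=\frac{u}{B+\epsilon\,\kappa(u)} .
\end{equation}
The field $V$ is $2\pi$-periodic in $\theta$ and of class $C^6$ in all its
variables, also at $\epsilon=0$. In one turn a solution moves by $O(\epsilon)$.
Hence:
\begin{itemize}
\item[$(*)$] for $k\le3$, a solution that starts in $U_k$ stays in the interior
of $U_{k+1}$ while $\theta$ increases or decreases by at most $2\pi$.
\end{itemize}

Let $\gamma(\theta)$, $0\le\theta\le2\pi$, be the solution with $\gamma(0)=q$.
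The \emph{return map} is the embedding $P_\epsilon(q)=\gamma(2\pi)$. We have
$$
\gamma(\theta)=q+\epsilon\,\xi_\epsilon(\theta),\qquad
\xi_\epsilon(\theta)=\int_0^\theta V(\gamma(s),s,\epsilon)\,ds ,
$$
and $\xi_\epsilon(\theta)$ is $C^6$ in $(q,\theta,\epsilon)$, by differentiable
dependence on initial conditions and parameters. At $\epsilon=0$,
$$
\xi_0(\theta)=\frac1{B(q)}\int_0^\theta u(q,s)\,ds
$$
runs once clockwise around a circle of radius $1/B(q)$ in the Euclidean plane
$T_qM$. In particular $\xi_0(2\pi)=0$. Thus
$\xi_\epsilon(2\pi)=\epsilon Z_\epsilon(q)$, where $Z_\epsilon(q)$ is $C^5$ in
$(q,\epsilon)$, and
\begin{equation}
\label{near}
P_\epsilon(q)=q+\epsilon^2Z_\epsilon(q).
\end{equation}

\section{The Action of One Gyration}
\label{action}

Put
$$
a_\epsilon=A+\epsilon\langle W,\cdot\,\rangle,\qquad
S_\epsilon(q)=\epsilon\,\operatorname{length}(\gamma)+\int_\gamma A .
$$

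\begin{Lemma}
\label{key}
The return map and the drift field $Z_0$ satisfy
\begin{align}
P_\epsilon^*a_\epsilon-a_\epsilon&=dS_\epsilon, \label{exact}\\
i_{Z_0}\beta&=d(\pi/B). \label{drift}
\end{align}
\end{Lemma}

\begin{proof}
On the energy level let $\sigma=\epsilon\lambda+A$, and let $Y$ be the multiple
of $X_H$ with $d\theta(Y)=1$. Since $d\sigma=\epsilon w$, we have $i_Yd\sigma=0$
there, so $\mathcal L_Y\sigma=d(\sigma(Y))$. Integrate this identity along the
flow of $Y$ for time $2\pi$ and restrict to the section $\{\theta=0\}$. On this
section $\sigma$ equals $a_\epsilon$, and along a trajectory $\lambda$ is the
element of arc length. This gives (\ref{exact}).

We now compare the terms of order $\epsilon^2$ in (\ref{exact}). The length of
$\gamma$ is $2\pi\epsilon/B(q)+O(\epsilon^2)$. To integrate $A$, expand it at
$q$ as $A_{q+x}=A_q+A'_x+O(|x|^2)$, where the $1$-form $A'$ has coefficients
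linear in $x$. Then
$$
\int_\gamma A=A_q\big(P_\epsilon(q)-q\big)+\epsilon^2\oint_{\xi_0}A'
+O(\epsilon^3).
$$
The form $dA'$ is the constant form $B(q)\Omega_q$, and $\xi_0$ runs clockwise
around a disc of area $\pi/B(q)^2$. By Green's theorem the last integral is
$-\pi/B(q)$. Therefore
$$
S_\epsilon=\epsilon^2\big(A(Z_0)+\pi/B\big)+O(\epsilon^3).
$$
This expansion may be differentiated in $q$, because
$S_\epsilon=\int_0^{2\pi}\big(\epsilon^2|V|+\epsilon A(V)\big)\,d\theta$ is
$C^6$ in $(q,\epsilon)$. On the other hand, (\ref{near}) gives
$$
P_\epsilon^*a_\epsilon-a_\epsilon
=\epsilon^2\mathcal L_{Z_0}A+O(\epsilon^3)
=\epsilon^2\big(d(A(Z_0))+i_{Z_0}\beta\big)+O(\epsilon^3).
$$
The terms $d(A(Z_0))$ cancel, and (\ref{drift}) remains.
\end{proof}

\begin{Corollary}
\label{inter}
Every non-contractible Jordan curve $\Gamma$ in $U_3$ meets
$P_\epsilon(\Gamma)$.
\end{Corollary}

\begin{proof}
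If $\Gamma$ misses its image, so does a nearby smooth non-contractible Jordan
curve, and we may assume that $\Gamma$ is smooth. By $(*)$ the curves $\Gamma$
and $P_\epsilon(\Gamma)$ are homotopic in $U_4$, and they bound an annulus
there. By Stokes' theorem and (\ref{exact}), the integral of $da_\epsilon$ over
this annulus is $\pm\int_\Gamma dS_\epsilon=0$. This is impossible, because
$da_\epsilon=\beta+O(\epsilon)$ is an area form.
\end{proof}

\section{The Small Twist Theorem}
\label{twist}

We use Moser's theorem \cite{Mo} in the $C^4$ form that comes from the work of
Herman \cite{He}. It is stated in \cite{Or} and recalled in
\cite[Section 4]{Ma}. (In \cite{Ma} the interval has length at least $3/2$ and
$\alpha'>0$. An affine change of $b$ arranges both.)

\begin{Theorem}[Moser, Herman]
\label{moser}
Let $J$ be a compact interval and $\mathcal A=\R/\Z\times J$. Let
$\alpha\in C^4(J)$ have nowhere vanishing derivative. There is $\eta>0$,
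depending only on $J$ and $\alpha$, with the following property. Let
$0<\tau\le1$, and let $P:\mathcal A\to\R/\Z\times\R$ be an embedding of the form
$$
P(\psi,b)=\big(\psi+\tau\alpha(b)+\tau R_1(\psi,b),\;b+\tau R_2(\psi,b)\big),
\qquad \|R_1\|_{C^4}+\|R_2\|_{C^4}\le\eta .
$$
If every non-contractible Jordan curve in $\mathcal A$ meets its image, then
there is a non-contractible Jordan curve $\Gamma\subset\mathcal A$ with
$P(\Gamma)=\Gamma$.
\end{Theorem}

\subsection{The non-degeneracy condition}
By (\ref{drift}), the field $Z_0$ does not vanish and is tangent to the level
curves of $B$. Each $L_b$ is thus a periodic orbit of $Z_0$. We orient it by
$Z_0$ and call its period $T(b)$.

\begin{Lemma}
\label{period}
Condition (\ref{cond}) is equivalent to $T'(c)\neq0$.
\end{Lemma}

\begin{proof}
By (\ref{drift}) we have $\beta(F,Z_0)=\pi/B^2$, so
$$
T(b)=\frac{b^2}{\pi}\int_{L_b}i_F\beta .
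$$
The circles $L_b$ move by the flow of $F$, and Cartan's formula gives
\[
T'(c)=\frac{c^2}{\pi}\int_{L_c}\Big(i_F\,d\,i_F\beta+\frac2c\,i_F\beta\Big)
=\frac{c^2}{\pi}\int_{L_c}i_F\,d\Big\{i_F\,dA+\frac2c\,A\Big\}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proofs}

\begin{proof}
By Lemma \ref{period} we may choose $\delta$ so that $T'(b)\ne0$ for
$|b-c|\le4\delta$. Fix an integral curve of $F$ crossing $U_4$. For $q\in L_b$
let $\psi(q)\in\R/\Z$ be the time that the flow of $Z_0$ takes from this curve
to $q$, divided by $T(b)$. The fields $F$ and $Z_0$ are transverse and of class
$C^5$. By the implicit function theorem $T$ is $C^5$, and $(\psi,B)$ is a $C^5$
diffeomorphism of $U_4$ onto $\R/\Z\times[c-4\delta,c+4\delta]$. It does not
depend on $\epsilon$, and
$$
d\psi(Z_0)=1/T(B),\qquad dB(Z_0)=0 .
$$

Let $h$ be either of the coordinates $\psi$, $B$. For $q\in U_3$, formula
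(\ref{near}) gives
$$
h(P_\epsilon(q))=h(q)+\epsilon^2\int_0^1
dh_{\,q+s\epsilon^2Z_\epsilon(q)}\big(Z_\epsilon(q)\big)\,ds .
$$
The integral is a $C^4$ function of $(q,\epsilon)$, so it tends to $dh(Z_0)$ in
$C^4(U_3)$ as $\epsilon\to0$. Hence $P_\epsilon$ has the form required in
Theorem \ref{moser}, with $\tau=\epsilon^2$, $\alpha=1/T$, and remainders that
tend to zero in $C^4$. Corollary \ref{inter} supplies the intersection property.

Apply Theorem \ref{moser} with $J=[c-3\delta,c-2\delta]$ and with
$J=[c+2\delta,c+3\delta]$. For every sufficiently small $\epsilon>0$ we obtain
two invariant curves. They bound a closed annulus $D$ with
$U_2\subset D\subset U_3$. Since $P_\epsilon(D)$ is a closed annulus in the
plane with the same boundary, $P_\epsilon(D)=D$.

Let $N'$ be the interior of $U_1$, and take a trajectory that starts in $N'$
with any angle $\theta\in[0,2\pi)$. By $(*)$ its position at $\theta=0$ lies in
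$U_2\subset D$. Its position at $\theta=2\pi n$ then lies in $D$ for every
$n\in\Z$, and by $(*)$ it stays in $U_4\subset N$ in between. Finally,
$\dot\theta$ is positive and bounded over $U_4$, so $t$ runs through all of $\R$
when $\theta$ does.
\end{proof}

\begin{proof}[Proof of Corollary \ref{circle}]
Let $L$ be the critical circle. We may assume that $N$ is a thin tubular
neighborhood of $L$ containing no other critical points. On each side of $L$,
each level of $B$ close to $L$ is a single non-contractible circle, since a
contractible component, or two non-contractible ones, would enclose a critical
point. As these circles approach $L$ their lengths stay bounded below, while
$|Z_0|=\pi|\nabla B|/B^3$ tends to zero. Hence their period $T$ tends to
infinity and is not constant. By Lemma \ref{period}, $N$ contains a level circle
satisfying (\ref{cond}) on each side of $L$.

Let $N'$ be the open annulus between these two circles. A trajectory that starts
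in $N'$ either stays there or meets one of them. In the second case, for large
$e$, it lies in $N$ for all times by Theorem \ref{main}.
\end{proof}

\end{document}
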